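\documentclass[draftclsnofoot,onecolumn,12pt,twoside]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\Fb}{\mathbb{F}}

\title{The Worst-Case Length of Pliable Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pliable index coding (PICOD), a server broadcasts to $n$ receivers, each of which knows some of $m$ messages and wants any $t$ of the others. For $t=1$, the worst-case number of transmissions was known to lie between $\Omega(\log n)$ and $O(\log^2 n)$. Krishnan, Mathew and Kalyanasundaram refined the upper bound to $O(\log^2\Gamma)$, where each request-set meets at most $\Gamma$ others. This work determines the worst-case length up to an absolute constant factor, for all $m$, $\Gamma$ and $t$. It is
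\[
\Theta\big(s\log(1+\min\{m/s,\ \Gamma+1\})\big),\qquad\text{where } s=t+\log(\Gamma+1).
\]
The upper bound is achieved by scalar linear codes over every finite field. The lower bound comes from explicit instances and holds for all codes, linear or not, over every alphabet. In particular, we show the following.
\begin{itemize}
\item For a single request, the worst-case length is $\Theta(\log^2\Gamma)$, and in terms of $n$ it is $\Theta(\log^2 n)$. If each message lies in at most $\Delta$ request-sets, then $O(\log\Delta\log\Gamma)$ transmissions suffice. This is optimal when $\Delta\ge(\log\Gamma)^{1+\delta}$ for a fixed $\delta>0$.
\item For $t$ requests, the worst-case length over all $m$ is $\Theta(t\log\Gamma+\log^2\Gamma)$. When $\Gamma$ and $t/\log\Gamma$ tend to infinity, it is $(1+o(1))\,t\log_e\Gamma$.
\end{itemize}
\end{abstract}

\section{Introduction}
In index coding \cite{BiK,BBJK}, a server holds $m$ messages and broadcasts to $n$ receivers. Every receiver has some messages as \textit{side-information} and asks for one specified message. Brahma and Fragouli \cite{BF} introduced \textit{pliable index coding} (PICOD), where a receiver accepts any message from its \textit{request-set}, the set of messages that it lacks. In the $t$-request version it asks for any $t$ of them. An instance is described by a hypergraph whose vertices are the messages and whose edges are the request-sets.

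Pliability reduces the worst-case length from linear to polylogarithmic in $n$ \cite{BF}. Song and Fragouli \cite{SF} gave a polynomial-time construction of length $O(t\log n+\log^2n)$, together with instances on which linear codes need length $\Omega(t+\log n)$. Krishnan, Mathew and Kalyanasundaram \cite{KMK} related PICOD to conflict-free colorings. When each edge meets at most $\Gamma$ others, they obtained length $O(\log^2\Gamma)$ for $t=1$. For general $t$ they obtained $O((t+\log\Gamma)\log m)$, assuming either a large field or large request-sets, and they gave instances that need $\Omega(t\log m/\log t)$. In terms of the maximum degree $\Delta$, Sowjanya, Subramanian and Krishnan \cite{SSK} proved the bound $\Delta$ for $t=1$, and noted that the algorithm of \cite{SF} gives $O(\log\Delta\log n)$.

Converse techniques based on decoding chains and nested request-sets were developed in \cite{LT,OVK,OVSK,SSK,SK}. They give the exact length for many structured instances. To our knowledge, however, no single-request instance was known to need more than order $\log n$ transmissions, even with linear codes.

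In this work we close this gap, and the corresponding gaps for $t$ requests. The contributions and the organization of the paper are as follows.
\begin{itemize}
\item Section \ref{sec:model} describes the problem and the class of codes considered.
\item In Section \ref{sec:upper}, we construct scalar linear codes of length $O(s\log(1+\min\{m/s,\Gamma+1\}))$ with $s=t+\log\Delta$ (Theorem \ref{thm:upper}). No assumption on the field or on the request-sets is needed. For $t=1$ the bound also holds for the conflict-free covering number, so the $O(\log^2\Gamma)$ theorem of \cite{KMK} improves to $O(\log\Delta\log\Gamma)$. Theorem \ref{thm:upperconst} gives a second bound, with an explicit leading constant.
\item In Section \ref{sec:lower}, we construct instances with $n$ receivers on which every code has length $\Omega(t\log n)$ (Theorem \ref{thm:harmonic}), and instances on which every code has length $\Omega(\log^2n)$ (Theorem \ref{thm:compact}). The second construction is the main new idea of the paper.
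\item In Section \ref{sec:tight}, we combine these results to obtain the order of the worst-case length for all $m,\Gamma,t$ (Theorem \ref{thm:main}). We find its exact asymptotics when $t\gg\log\Gamma$ (Theorem \ref{thm:const}), and we show that the dependence on $\Delta$ is optimal unless $\Delta$ is very small (Theorem \ref{thm:degree}).
\end{itemize}

\textit{Notations:} We write $[n]=\{1,\ldots,n\}$ and $H_n=\sum_{i=1}^n1/i$. A logarithm without a subscript is natural. For a vector $x$ indexed by $V$ and $T\subseteq V$, $x_T$ is the restriction of $x$ to $T$. Implied constants are absolute unless a subscript says otherwise. The probabilistic and rounding tools that we quote are stated in Appendix \ref{app:tools}.

\section{The Pliable Index Coding Problem}
\label{sec:model}
Let $\hcal=(V,\ecal)$ be a hypergraph with $m$ vertices and $n\geq1$ edges, all nonempty. The server holds $x\in\acal^V$, where $\acal$ is an alphabet of size $q\ge2$. For each $E\in\ecal$ there is a receiver that knows $x_{V\setminus E}$.

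\begin{definition}
\label{def:pic}
A \emph{$t$-request pliable index code} (PIC) for $\hcal$ consists of an encoder $\phi:\acal^V\to\mathcal Y$ and decoders $\psi_E$, $E\in\ecal$, such that for every $x$,
\[
\psi_E(\phi(x),x_{V\setminus E})=(T,x_T)\quad\text{for some }T\subseteq E\text{ with }|T|=\min\{t,|E|\}.
\]
Its \emph{length} is $\log_q|\mathcal Y|$. The PIC is \emph{scalar linear} if $\acal$ is a finite field $\Fb$ and $\phi$ is a linear map to $\Fb^\ell$.
\end{definition}

This definition includes nonlinear codes. It includes $k$-vector codes, for which $\acal=\Fb^k$ and the length is the number of transmitted field symbols divided by $k$. It also allows $T$ to depend on $x$, as in the \textit{very pliable} codes of Ong and Vellambi \cite{OV}. Our converses hold in this generality. Our constructions are scalar linear, with $T$ fixed in advance.

A family of sets has \textit{overlap} at most $\Gamma$ if each member meets at most $\Gamma$ other members. Throughout, $\Gamma$ bounds the overlap of $\ecal$, and $D=\Gamma+1$. We write $\Delta$ for the largest number of edges containing a vertex, so that $\Delta\le D$. For $s>0$, let
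\[
\Phi(s)=s\log\big(1+\min\{m/s,\,D\}\big).
\]
This function is increasing in $s$, and $\Phi(s)\le m$.

A collection of colorings of $V$ is \textit{conflict-free} if, for each edge $E$, one of the colorings uses some color exactly once on $E$. The \textit{conflict-free covering number} $\alpha_{CF}(\hcal)$ is the least total number of colors in such a collection \cite{KMK}. It is subadditive under unions of edge sets.

We say that a coloring $C:V\to\{0\}\cup[K]$ \textit{serves} a set $E$ if at least $t$ colors from $[K]$ occur exactly once on $E$. This is the $t$-strong conflict-free condition of \cite{HKS}, with color $0$ set aside. The following link with coding is from \cite{KMK}.

\begin{observation}
\label{obs:sum}
Given $C$, let the server send the $K$ sums $\sum_{v:C(v)=a}x_v$, $a\in[K]$. Then each receiver served by $C$ recovers $t$ messages, over any field, by subtracting its side-information. In the same way, there is a single-request PIC of length at most $\alpha_{CF}(\hcal)$.
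\end{observation}

\section{Scalar PICs from Random Colorings}
\label{sec:upper}
\subsection{Trimming, coloring and coding}
We use three lemmas. The first confines the edge sizes to a range that does not depend on $m$.

\begin{lemma}
\label{lem:trim}
For every positive integer $k_0$ there is a set $W\subseteq V$ such that $k_0\le|E\cap W|\le k_0D$ for every edge $E$ with $|E|\ge k_0$.
\end{lemma}
\begin{IEEEproof}
From each such edge $E$ choose a subset $W_E$ of size $k_0$, and let $W$ be the union of these subsets. An edge $E$ can meet $W_{E'}$ only if it meets $E'$. This happens for at most $D$ edges $E'$, counting $E$ itself.
\end{IEEEproof}

The second lemma handles large edges. Geometrically decreasing probabilities were used for radio broadcast by Bar-Yehuda, Goldreich and Itai \cite{BGI}, and for conflict-free coloring by Pach and Tardos \cite{PT}. We use them to obtain many unique colors at once. Define
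\[
\sigma(t,D_0)=\big(\sqrt t+\sqrt{\log(9D_0)}\big)^2 .
\]

\begin{lemma}
\label{lem:color}
Let $D_0$ be a positive integer, $0<\epsilon\le1/4$, $\sigma=\sigma(t,D_0)$ and $c=\lceil\sigma/(1-2\epsilon)\rceil$. Let $\fcal$ be a family of sets, possibly with repetitions, of overlap at most $D_0-1$. Suppose that their sizes lie in $[k_1,k_2]$, where $k_1\ge2c\log(1/\epsilon)$. Then there is a coloring that serves every member of $\fcal$ and has
\[
K=\left\lceil(c+1)\log\frac{k_2}{k_1\epsilon^2}\right\rceil .
\]
\end{lemma}
\begin{IEEEproof}
For $0\le a\le K$, let $p_a=k_1^{-1}\log(1/\epsilon)(1+1/c)^{-a}$. Then $\sum_{a=1}^Kp_a\le cp_0\le1/2$. Independently for each vertex, assign color $a\in[K]$ with probability $p_a$, and color $0$ with the remaining probability.

Fix a member $E$ of size $k$, and put $y_a=kp_a$. We have $y_0\ge\log(1/\epsilon)$. Since $(1+1/c)^{c+1}\ge e$, we also have $y_K\le\epsilon^2\log(1/\epsilon)\le\epsilon$. Let $N_1,\ldots,N_K$ be independent Poisson variables with means $y_1,\ldots,y_K$, and let $Z$ be the number of them equal to $1$. From $y_{a-1}=y_a+y_a/c$ we get $e^{-y_a}-e^{-y_{a-1}}\le y_ae^{-y_a}/c$. Hence
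\[
\mathbb E[Z]=\sum_{a=1}^Ky_ae^{-y_a}\ge c\,(e^{-y_K}-e^{-y_0})\ge c(1-2\epsilon)\ge\sigma .
\]
Let $\theta=\sqrt{t/\sigma}<1$. As $Z$ is a sum of independent indicators, $\mathbb E[\theta^Z]\le e^{-\sigma(1-\theta)}$. Using $\log(1/\theta)\le1/\theta-1$, we obtain
\[
\Pr[Z\le t]\le\theta^{-t}e^{-\sigma(1-\theta)}\le e^{t/\theta-t-\sigma+\sigma\theta}=e^{-(\sqrt\sigma-\sqrt t)^2}=\frac1{9D_0}.
\]
We return to the actual coloring through the following claim, proved in Appendix \ref{app:poisson}. It applies because $k\ge2$ and color $0$ has probability at least $1/2$.
\begin{claim}
\label{cl:poisson}
Any event determined by the numbers of vertices of $E$ with colors $1,\ldots,K$ has probability at most three times that of the same event for $(N_1,\ldots,N_K)$.
\end{claim}
Thus $E$ fails to be served with probability at most $1/(3D_0)<1/(eD_0)$. This event depends only on the colors in $E$, so the Local Lemma (Lemma \ref{lem:lll}) completes the proof.
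\end{IEEEproof}

The third lemma handles small edges. It takes the place of the MDS codes used in \cite{KMK}.

\begin{lemma}
\label{lem:small}
Let $\ecal'\subseteq\ecal$ have overlap at most $D_0-1$ and consist of edges of size at most $k_0$. Over every finite field, there is a linear code of length $\ell=k_0+\lceil\log_2(eD_0)\rceil$ from which each receiver $E\in\ecal'$ recovers all of $x_E$.
\end{lemma}
\begin{IEEEproof}
Choose the columns of an $\ell\times m$ encoding matrix independently and uniformly from $\Fb^\ell$. The columns indexed by $E$ are linearly dependent with probability at most $\sum_{i<|E|}|\Fb|^{i-\ell}\le2^{k_0-\ell}\le1/(eD_0)$. By the Local Lemma, there is a matrix for which they are independent for every $E\in\ecal'$. Each such receiver subtracts its side-information and solves for $x_E$.
\end{IEEEproof}

To bound $\alpha_{CF}$, we must also treat the small edges by colorings. The following claim is proved in Appendix \ref{app:smallcf}.
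\begin{claim}
\label{cl:smallcf}
If $\ecal'$ is as in Lemma \ref{lem:small} and $k_0\ge2$, then
\[
\alpha_{CF}(V,\ecal')=O\big(\min\{\log k_0\cdot\log(eD_0),\ k_0\log(2+m/k_0)\}\big).
\]
\end{claim}

\subsection{An upper bound via the maximum degree}
\begin{theorem}
\label{thm:upper}
For every hypergraph $\hcal$, every $t\ge1$ and every finite field, there is a scalar linear $t$-request PIC of length $O(\Phi(t+\log\Delta))$. Moreover, $\alpha_{CF}(\hcal)=O(\Phi(1+\log\Delta))$. In particular, $\alpha_{CF}(\hcal)=O(\log\Delta\log\Gamma)$ whenever $\Delta,\Gamma\ge2$.
\end{theorem}
\begin{IEEEproof}
Let $s=t+\log\Delta$. If $m\le s$, then $\Phi(s)\ge m\log2$, and it suffices to give each vertex its own color. So assume that $R=\min\{m/s,D\}\ge1$. Put
\[
k_0=\lceil200s\rceil,\qquad D_0=\Delta(5\Delta+2k_0),\qquad \epsilon=1/4 .
\]
A family of maximum degree at most $\Delta$, whose members have size at most $5\Delta+2k_0$, has overlap at most $D_0-1$. Since $D_0\le7k_0\Delta^2$ and $s\geq1$, we have
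\[
\sigma(t,D_0)\le2t+2\log(9D_0)\le4s+2\log(63k_0)\le23s .
\]
So the integer $c$ in Lemma \ref{lem:color} is at most $47s$, and $k_0\ge2c\log4$.

By Lemma \ref{lem:small}, the edges of size less than $k_0$ are satisfied by $O(s)$ transmissions. For the other edges, take $W$ from Lemma \ref{lem:trim} and form the classes
\[
\ecal_i=\{E\in\ecal:\ 2^ik_0\le|E\cap W|<2^{i+1}k_0\},\qquad i\ge0 .
\]
A nonempty class has $2^i\le\min\{m/k_0,D\}\le R$, so there are at most $1+\log_2R$ of them.

Fix a class $\ecal_i$ and let $k=2^ik_0$. If $k\le2\Delta+k_0$, put $U=W$. Otherwise, apply the Beck--Fiala theorem (Lemma \ref{lem:bf}) to the sets $E\cap W$, $E\in\ecal_i$, with every vertex of $W$ given weight $(2\Delta+k_0)/k$. This yields $U\subseteq W$ such that
\[
\Delta+k_0\le|E\cap U|\le5\Delta+2k_0\qquad\text{for all }E\in\ecal_i .
\]
In both cases, the sizes of the sets $E\cap U$ lie in an interval $[k_1,k_2]$ with $k_1\ge k_0$, $k_2\le5k_1$ and $k_2\le5\Delta+2k_0$. Lemma \ref{lem:color} gives a coloring of $U$ with $O(s)$ colors that serves all these sets. After giving color $0$ to $V\setminus U$, it serves every edge in $\ecal_i$. By Observation \ref{obs:sum}, the total length is $O(s(1+\log R))=O(\Phi(s))$.

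For $t=1$, we use the same colorings for the large edges and Claim \ref{cl:smallcf} for the small ones. Here $s=1+\log\Delta\le D$, so $\log k_0=O(\log(1+D))$. Also $\log(eD_0)=O(s)$. The two bounds in Claim \ref{cl:smallcf} are therefore $O(s\log(1+D))$ and $O(s\log(1+m/s))$, and their minimum is $O(\Phi(s))$.
\end{IEEEproof}

\subsection{An upper bound with an explicit constant}
\begin{theorem}
\label{thm:upperconst}
Let $m\ge t$, $R=\min\{m/t,D\}$ and $\sigma=\sigma(t,D)$. Over every finite field, $\hcal$ has a scalar linear $t$-request PIC of length at most
\[
\sigma\log R+O\big(\sigma\log(4+\log R)\big).
\]
Moreover, $\alpha_{CF}(\hcal)\le(1+o(1))\log^2\Gamma$ as $\Gamma\to\infty$.
\end{theorem}
\begin{IEEEproof}
Let $\epsilon=1/(4+\log R)$, $c=\lceil\sigma/(1-2\epsilon)\rceil$ and $k_0=\lceil2c\log(1/\epsilon)\rceil$. Then $c\le(1+4\epsilon)\sigma+1$ and $k_0\ge t$. Take $W$ from Lemma \ref{lem:trim}. For edges with $|E|\ge k_0$, the sets $E\cap W$ have sizes in $[k_0,Rk_0]$. Lemma \ref{lem:color} with $D_0=D$ serves them with
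\[
K\le(\sigma+4\epsilon\sigma+2)\big(\log R+2\log(1/\epsilon)\big)+1=\sigma\log R+O(\sigma\log(1/\epsilon)),
\]
where we used $\epsilon\log R\le1$ and $\log R\le\sigma$. Lemma \ref{lem:small} satisfies the other edges with $O(\sigma\log(1/\epsilon))$ transmissions.

For $t=1$, we have $\sigma=(1+o(1))\log\Gamma$ and $R\le D$. By Claim \ref{cl:smallcf}, the small edges need only $O(\log\Gamma\log\log\Gamma)$ colors.
\end{IEEEproof}

\begin{remark}
The rounding in Lemma \ref{lem:bf} takes polynomial time, and each use of the Local Lemma can be replaced by the resampling algorithm of Moser and Tardos \cite{MT}. Hence the codes in Theorems \ref{thm:upper} and \ref{thm:upperconst} can be found in expected polynomial time.
\end{remark}

\subsubsection*{Comparison with known achievability results}
For $t=1$, Theorem \ref{thm:upper} implies both the $O(\log^2\Gamma)$ bound of \cite{KMK} and the $O(\log\Delta\log n)$ bound noted in \cite{SSK}, since $\Delta\le\Gamma+1\le n$ for the actual overlap $\Gamma$. For general $t$, it implies the $O(t\log n+\log^2n)$ bound of \cite{SF} and the $O((t+\log\Gamma)\log m)$ bound of \cite{KMK}. Unlike the latter, it stays bounded as $m$ grows, and it needs neither a large field nor large edges.

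\section{Instances that Require Long PICs}
\label{sec:lower}
\subsection{Decoding chains}
Our converses use chains of nested request-sets. The principle is known. It underlies the decoding chains of \cite{LT,OVK,OVSK} and the nesting number of \cite{SSK,SK}, and it goes back to the acyclic subgraph bound for index coding \cite{BBJK}. We need a form that gives partial credit when $t>1$, and we prove it by counting so that it covers all the codes of Definition \ref{def:pic}.

\begin{definition}
Let $\nu(\emptyset)=0$. For $E\in\ecal$, define recursively
\[
\nu(E)=\min_{\substack{T\subseteq E\\|T|=\min\{t,|E|\}}}\ \max_{\substack{E'\in\ecal\cup\{\emptyset\}\\E'\subsetneq E}}\big(|T\setminus E'|+\nu(E')\big).
\]
The \emph{chain value} of $\hcal$ is $\nu_t(\hcal)=\max_{E\in\ecal}\nu(E)$.
\end{definition}

Three facts follow directly from the definition. First, $\nu(E)\ge\min\{t,|E|\}$. Second, $\nu(E)\ge\nu(E')$ for edges $E'\subseteq E$. Third, adding edges to the hypergraph cannot decrease $\nu(E)$.

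\begin{lemma}
\label{lem:chain}
Every $t$-request PIC for $\hcal$, over any alphabet, has length at least $\nu_t(\hcal)$.
\end{lemma}
\begin{IEEEproof}
Fix a codeword $y$. We show by induction on $|E|$ that, for $E\in\ecal\cup\{\emptyset\}$ and $z\in\acal^{V\setminus E}$, at most $q^{|E|-\nu(E)}$ vectors $x$ satisfy $\phi(x)=y$ and $x_{V\setminus E}=z$. This is clear for $E=\emptyset$.

Let $E\in\ecal$, and suppose that such vectors exist. The output $\psi_E(y,z)$ specifies a set $T$ and the value of $x_T$, both common to all these vectors. Choose $E'\subsetneq E$ in $\ecal\cup\{\emptyset\}$ with $|T\setminus E'|+\nu(E')\ge\nu(E)$. There are at most $q^{|E\setminus E'|-|T\setminus E'|}$ possibilities for $x_{E\setminus E'}$. Each of them fixes $x_{V\setminus E'}$, and so has at most $q^{|E'|-\nu(E')}$ completions by induction. The product of the two bounds is at most $q^{|E|-\nu(E)}$, as claimed.

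Now take $E$ with $\nu(E)=\nu_t(\hcal)$ and sum over $z$. Each codeword has at most $q^{m-\nu_t(\hcal)}$ preimages, so $|\mathcal Y|\ge q^{\nu_t(\hcal)}$.
\end{IEEEproof}

\begin{remark}
Suppose only that all the receivers decode correctly on a fraction $1-\eta$ of the vectors $x$. Counting just those vectors, the same proof shows that the length is at least $\nu_t(\hcal)+\log_q(1-\eta)$.
\end{remark}

In both constructions below, the messages are attached to the leaves of a rooted forest. For a set $S$ of nodes, $V(S)$ denotes the set of messages at the leaves below the nodes of $S$. Each node counts as its own ancestor and descendant.

\subsection{An instance that requires $\Omega(t\log n)$ transmissions}
\begin{theorem}
\label{thm:harmonic}
For integers $t\ge1$, $B\ge2$ and $h\ge0$, there is a hypergraph with $tB^h$ vertices, at most $2^BB^h$ edges, and
\[
\nu_t\ge t\big(1+h(H_B-1)\big).
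\]
If $h=0$, it has just one edge. If $B=2$, its maximum degree is $h+1$.
\end{theorem}
\begin{IEEEproof}
Take the complete $B$-ary tree of depth $h$, with $t$ messages at each leaf. The edges are $V$ and the sets $V(S)$, where $S$ is a nonempty set of children of one node. There are fewer than $B^h$ internal nodes, which gives the edge count. For $B=2$, the edges are exactly the sets $V(\{u\})$ for nodes $u$, which gives the degree.

Let $S$ consist of $i$ siblings at height $g$ above the leaves, or of the root alone. We show by induction on $g$, and then on $i$, that
\[
\nu(V(S))\ge t\big(H_i+g(H_B-1)\big).
\]
For $g=0$ and $i=1$, this says that $\nu(V(S))\ge t$, which holds. For $g\ge1$ and $i=1$, the edge $V(S)$ is also given by $B$ siblings at height $g-1$, and the two bounds coincide. For $i\ge2$, let $T\subseteq V(S)$ have size $t$. Some $u\in S$ has at least $t/i$ members of $T$ below it. Taking $E'=V(S\setminus\{u\})$ gains $t/i=t(H_i-H_{i-1})$, as required. The root gives the theorem.
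\end{IEEEproof}

\subsection{An instance that requires $\Omega(\log^2n)$ transmissions}
For $t=1$, the tree above does better than Theorem \ref{thm:harmonic} states. Each deleted sibling gains one full message, so the chain value is at least $(B-1)h$. Taking $B$ of order $\log n$ already gives $\Omega(\log^2n/\log\log n)$. The factor $\log\log n$ is lost because each level narrows the chain down to one node and then branches $B$ ways.

To avoid this loss, we keep about $\log n$ nodes at every level of a forest with constant branching. Allowing all such sets of nodes would create too many edges. We allow only the sets with few ancestors, and show that the chain can always stay among them.

Fix positive integers $b$ and $h$. Consider $b$ disjoint complete $4$-ary trees of depth $h$. The nodes at level $j$ form the set $[b]\times[4]^j$, which we order lexicographically. For a set $A$ of nodes, let $\tau(A)$ be the number of nodes that are ancestors of some member of $A$.

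\begin{definition}
A set $A$ of nodes at level $j$ is \emph{compact} if $|A|=b$ and $\tau(A)\le2b+j$. A nonempty set of nodes is \emph{admissible} if it is contained in the set of $4b$ children of some compact set.
\end{definition}

The set of roots is compact. The next lemma shows that compactness can be recovered after any half of the children have been deleted.

\begin{lemma}
\label{lem:recover}
Every admissible set of size $2b$ contains a compact set.
\end{lemma}
\begin{IEEEproof}
Let $S$ consist of $2b$ children of a compact set $A$ at level $j$. Then $\tau(S)\le\tau(A)+2b\le4b+j$. Let $S_1$ be the first $b$ members of $S$, and $S_2$ the last $b$.

The descendants of any node at level $j+1$ form an interval. So a node that is an ancestor of a member of $S_1$ and of a member of $S_2$ is a proper ancestor of the last member of $S_1$. There are at most $j+1$ such nodes. Therefore
\[
\tau(S_1)+\tau(S_2)\le\tau(S)+j+1\le4b+2j+1 .
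\]
One of the two sets has $\tau(S_i)\le2b+j+1$, and is thus compact at level $j+1$.
\end{IEEEproof}

\begin{lemma}
\label{lem:count}
There are at most $2^{9b+4h}$ admissible sets.
\end{lemma}
\begin{IEEEproof}
Let $S$ be a nonempty set of children of a compact set $A$, and let $Q$ be the set of ancestors of $A$. Then $|Q|\le2b+h$. Use $b$ bits to record which roots lie in $Q$. Then visit the nodes of $Q$ level by level, from left to right, and for each use four bits to record which of its children lie in $Q\cup S$. Pad the string with zeros to length $b+4(2b+h)$.

From the string we can rebuild $Q\cup S$ level by level, reading any bits past its end as zeros. The last nonempty level is $S$. So distinct admissible sets have distinct strings.
\end{IEEEproof}

We now define the instance. The case $r=1$ below is the main one. Larger $r$ is used only to control the degree in Theorem \ref{thm:degree}.

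\begin{theorem}
\label{thm:compact}
Let $b,h,r$ be positive integers, $g=b4^h$ and $N=2^{9b+4h}$. There is a hypergraph $\hcal_r$ with $g^r$ vertices, at most $N(1+g+\cdots+g^{r-1})$ edges and maximum degree at most $rN$, such that
\[
\nu_t(\hcal_r)\ge2bhr\qquad\text{for every }t\ge1 .
\]
In particular, for $b=h$ and $r=1$, there is an instance with at most $2^{13h}$ receivers on which every PIC has length at least $2h^2$.
\end{theorem}
\begin{IEEEproof}
If $r=1$, place one message at each of the $g$ leaves. If $r>1$, place a separate copy of $\hcal_{r-1}$, with its edges, at each leaf. In both cases, add the edge $V(S)$ for every admissible set $S$. The whole vertex set $V$ is an edge, as it is given by the $4b$ children of the roots. The bounds on the numbers of vertices and edges, and on the degree, follow from Lemma \ref{lem:count} by induction on $r$.

We prove that $\nu(V)\ge2bhr$, again by induction on $r$. Let $\beta=2bh(r-1)$. We claim that every admissible set $S$ at level $j\in[h]$ with $|S|\ge2b$ satisfies
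\begin{equation}
\label{eq:value}
\nu(V(S))\ge(|S|-2b)+2b(h-j)+\beta .
\end{equation}
We use downward induction on $j$ and, for each $j$, induction on $|S|$.

Suppose that $|S|>2b$. Given a nonempty $T\subseteq V(S)$, choose $u\in S$ with a member of $T$ below it. The set $S\setminus\{u\}$ is admissible, and the edge $E'=V(S\setminus\{u\})$ has $|T\setminus E'|\ge1$. So \eqref{eq:value} follows from the same bound for $S\setminus\{u\}$.

Suppose that $|S|=2b$ and $j<h$. By Lemma \ref{lem:recover}, $S$ contains a compact set $A$. The set $S'$ of all $4b$ children of $A$ is admissible at level $j+1$, and $V(S')\subseteq V(S)$. Hence
\[
\nu(V(S))\ge\nu(V(S'))\ge2b+2b(h-j-1)+\beta ,
\]
which is \eqref{eq:value}.

Finally, suppose that $|S|=2b$ and $j=h$. We need $\nu(V(S))\ge\beta$, which is trivial for $r=1$. For $r>1$, the edge $V(S)$ contains the vertex set of a copy of $\hcal_{r-1}$. That set is an edge, with value at least $\beta$ by induction on $r$.

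Applying \eqref{eq:value} to the $4b$ nodes at level $1$ gives $\nu(V)\ge2bh+\beta=2bhr$. The last assertion follows from Lemma \ref{lem:chain}.
\end{IEEEproof}

\subsubsection*{Comparison with known converse results}
Theorem \ref{thm:harmonic} with $B=2$ uses the binary nested collection of \cite{SSK}, and removes the factor $\log t$ lost in \cite{KMK}. Theorem \ref{thm:compact} raises the $\Omega(\log n)$ bound of \cite{SF} to $\Omega(\log^2n)$.

The closest earlier result to Theorem \ref{thm:compact} is the lower bound for radio broadcast of Alon, Bar-Noy, Linial and Peleg \cite{ABLP}. They used a random construction to obtain hypergraphs for which $\Omega(\log^2n)$ vertex subsets are needed if every edge is to meet one of the subsets in exactly one vertex. Applied to color classes, this already gives $\alpha_{CF}=\Omega(\log^2n)$ in the worst case. In coding terms, their bound concerns receivers that decode from a single transmitted sum. Theorem \ref{thm:compact} places no restriction on the encoder or the decoders. It also gives an explicit hypergraph with their property, since any such list of subsets yields a PIC.

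\section{The Worst-Case Length}
\label{sec:tight}
Let $L(m,\Gamma,t)$ be the maximum, over hypergraphs with at most $m$ vertices and overlap at most $\Gamma$, of the infimum of the lengths of all $t$-request PICs over all alphabets. Every lower bound in this section is proved on an instance with at most $D=\Gamma+1$ edges, and every upper bound is achieved by a scalar linear code over an arbitrary finite field. The results therefore remain true if we bound the number of receivers by $D$, or allow only scalar linear codes over a fixed field.

\subsection{The order of growth for all parameters}
\begin{theorem}
\label{thm:main}
For all integers $m\ge1$, $\Gamma\ge0$ and $t\ge1$,
\[
L(m,\Gamma,t)=\Theta\big(s\log(1+\min\{m/s,\ \Gamma+1\})\big),\qquad s=t+\log(\Gamma+1).
\]
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Theorem \ref{thm:upper}, because $\Delta\le D$ and $\Phi$ is increasing. For the lower bound, by Lemma \ref{lem:chain} it suffices to find a hypergraph with at most $m$ vertices, at most $D$ edges, and $\nu_t=\Omega(\Phi(s))$.

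\textit{Case 1: $t\ge\log D$.} Here $t\le s\le2t$. If $m<t$, a single edge of size $m$ has $\nu_t=m\ge\Phi(s)$. Otherwise, let $R=\min\{m/t,D\}\ge1$, and use Theorem \ref{thm:harmonic} with $B=2$ and $h=\max\{0,\lfloor\log_2R\rfloor-2\}$. The instance has at most $tR\le m$ vertices. It has one edge if $h=0$, and at most $2^{h+2}\le D$ edges otherwise. Its chain value is at least $t(1+h/2)$, while $\Phi(s)\le2t\log(2R)\le2t(h+4)\log2$.

In the remaining cases $t<\log D$, so $\log D\le s\le2\log D$ and $D\ge3$. Put $R=\min\{m/s,D\}$ and $\lambda=\log_2D$.

\textit{Case 2: $t<\log D$ and $R\le2^{18}$.} Take all nonempty subsets of a set of size $m'=\min\{m,\lfloor\lambda\rfloor\}$, as in \cite{SF}. There are fewer than $D$ edges. Deleting one member of $T$ at each step shows that $\nu_t\ge m'$. Now $m'\ge\min\{m,s/4\}$, while $\Phi(s)\le\min\{m,\,s\log(1+2^{18})\}$.

\textit{Case 3: $t<\log D$ and $R>2^{18}$.} Use Theorem \ref{thm:compact} with $r=1$, $b=\lfloor\lambda/18\rfloor$ and $h=\lfloor(\log_2R)/8\rfloor$. Both $b$ and $h$ are positive. Since $R\le D$, we have $9b+4h\le\lambda$, so there are at most $D$ edges. There are $b4^h\le sR\le m$ vertices. Finally,
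\[
\nu_t\ge2bh\ge2\cdot\frac{\lambda}{36}\cdot\frac{\log_2R}{16}=\Omega(\Phi(s)).
\]
This completes the proof.
\end{IEEEproof}

Letting $m$ be large gives the following.
\begin{corollary}
Among instances with overlap at most $\Gamma\ge2$, the worst-case length of a $t$-request PIC is $\Theta(t\log\Gamma+\log^2\Gamma)$. Among instances with at most $n\ge2$ receivers, it is $\Theta(t\log n+\log^2n)$.
\end{corollary}

Thus the algorithms of \cite{SF} are optimal in the worst case up to a constant factor. Vector codes and nonlinear codes cannot improve on this order.

\subsection{The leading constant}
\begin{theorem}
\label{thm:const}
\begin{enumerate}
\item[(i)] If $t/\log D\to\infty$ and $R=\min\{m/t,D\}\to\infty$, then
\[
L(m,\Gamma,t)=(1+o(1))\,t\log R .
\]
\item[(ii)] If $m>\Gamma$ and $\Gamma$ is sufficiently large, then
\[
\tfrac1{35}\log^2\Gamma\le L(m,\Gamma,1)\le(1+o(1))\log^2\Gamma .
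\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Both upper bounds follow from Theorem \ref{thm:upperconst}, since $\sigma=(1+o(1))t$ in (i) and $\sigma=(1+o(1))\log\Gamma$ in (ii).

For the lower bound in (i), fix $B\geq2$ and use Theorem \ref{thm:harmonic} with $h=\lfloor\log_B(R/2^B)\rfloor$. The instance has at most $m$ vertices and at most $D$ edges. Hence
\[
\liminf\frac{L(m,\Gamma,t)}{t\log R}\ge\frac{H_B-1}{\log B}.
\]
The right side tends to $1$ as $B\to\infty$.

For the lower bound in (ii), let $\lambda=\log_2D$, and use Theorem \ref{thm:compact} with $r=1$, $b=\lfloor\lambda/18\rfloor$ and $h=\lfloor\lambda/8\rfloor$. The instance has at most $D$ edges and at most $\lambda D^{1/4}\le m$ vertices. Its chain value is at least $(1-o(1))\lambda^2/72$, and $72\log^22<35$.
\end{IEEEproof}

\subsection{Instances of bounded degree}
When $m$ is unrestricted, Theorem \ref{thm:upper} gives length $O((t+\log\Delta)\log D)$. We show that this is also the right dependence on $\Delta$, unless $\Delta$ is nearly as small as $\log D$.

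\begin{theorem}
\label{thm:degree}
Fix $\delta>0$. Let $D$ be sufficiently large in terms of $\delta$, and let $(\log D)^{1+\delta}\le\Delta\le D$. For every $t\ge1$, there is an instance with at most $D$ edges and maximum degree at most $\Delta$ on which every $t$-request PIC has length $\Omega_\delta((t+\log\Delta)\log D)$.
\end{theorem}
\begin{IEEEproof}
It suffices to obtain each of the two terms on some instance. Theorem \ref{thm:harmonic} with $B=2$ and $h=\lfloor\log_2D\rfloor-2$ gives at most $D$ edges, degree $h+1\le\Delta$, and $\nu_t=\Omega(t\log D)$.

For the other term, use Theorem \ref{thm:compact} with
\[
b=h=\left\lfloor\frac1{14}\log_2\frac{\Delta}{\log D}\right\rfloor,\qquad r=\left\lfloor\frac{\log_2D}{14b}\right\rfloor .
\]
Since $\Delta/\log D\ge\Delta^{\delta/(1+\delta)}$, we have $b\ge1$ and $b=\Omega_\delta(\log\Delta)$. Since $\Delta\le D$, we have $r\ge1$. Here $N=2^{13b}$ and $g\le2^{3b}$. So the number of edges is at most $2Ng^{r-1}\le2^{14br}\le D$, and the degree is at most $rN\le2^{13b}\log D\le\Delta$. The chain value is at least $2b^2r\ge(b/14)\log_2D$. Lemma \ref{lem:chain} completes the proof.
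\end{IEEEproof}

\section{Discussion}
We have determined the order of the worst-case PICOD length for every number of messages, overlap and number of requests. Binary scalar codes attain this order, and no choice of alphabet or coding method beats it.

Two finer questions remain open. The leading constant is determined here only when $t\gg\log\Gamma$; for $t=1$, Theorem \ref{thm:const} leaves a factor of $35$. The dependence on the degree is not settled in the range $\log\Gamma\ll\Delta\le(\log\Gamma)^{1+o(1)}$. For $t=1$ in that range, the proof of Theorem \ref{thm:degree} gives the lower bound $\Omega(\log\Gamma\log(\Delta/\log\Gamma))$. The best upper bound that we know is $O(\min\{\Delta,\log\Gamma\log\Delta\})$, by \cite{SSK} and Theorem \ref{thm:upper}.

\appendices
\section{Tools from Probability and Discrepancy}
\label{app:tools}
\begin{lemma}[Local Lemma \cite{EL,MT}]
\label{lem:lll}
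Consider $n$ events, each determined by a subset of a finite set of independent random variables. Suppose that each event shares variables with at most $D_0-1$ others and has probability at most $1/(eD_0)$. Then some assignment of the variables avoids all the events. Repeatedly resampling the variables of an event that occurs finds such an assignment after at most $n$ resamplings in expectation.
\end{lemma}

\begin{lemma}[Beck and Fiala \cite{BeF}]
\label{lem:bf}
Let $\fcal$ be a family of subsets of a finite set $W$, with each element in at most $\Delta$ members. For any weights $w\in[0,1]^W$, there is a set $U\subseteq W$ such that
\[
\Big|\,|F\cap U|-\sum_{v\in F}w_v\Big|\le\Delta\qquad\text{for all }F\in\fcal .
\]
For rational weights, $U$ can be found in polynomial time.
\end{lemma}

\section{Proof of Claim \ref{cl:poisson}}
\label{app:poisson}
Let $N_0$ be a further independent Poisson variable, with mean $\mu=k(1-\sum_{a=1}^Kp_a)\ge k/2\geq1$. The sum $M=\sum_{a=0}^KN_a$ is Poisson with mean $k$. Conditioned on $M=k$, the vector $(N_0,\ldots,N_K)$ has the same distribution as the vector of color counts in $E$. For an event $A$ determined by $N_1,\ldots,N_K$, independence gives
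\[
\Pr[A\mid M=k]\le\Pr[A]\cdot\frac{\max_i\Pr[N_0=i]}{\Pr[M=k]}.
\]
The maximum is attained at $i=\lfloor\mu\rfloor\ge k/4$. We use the Stirling bounds $\sqrt{2\pi j}\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$, valid for $j\ge1$. They give
\[
\Pr[N_0=i]\le\frac{e^{-i}i^i}{i!}\le\sqrt{\frac2{\pi k}},\qquad\Pr[M=k]\ge\frac1{e\sqrt k}.
\]
The ratio is at most $e\sqrt{2/\pi}<3$.

\section{Proof of Claim \ref{cl:smallcf}}
\label{app:smallcf}
We use random two-colorings on dyadic size classes, as in \cite{KMK}, together with the edge count used for selective families \cite{KG}. One color handles the edges of size $1$. Let $I=\lceil\log_2k_0\rceil$. For $i\in[I]$ and $k=2^i$, consider the edges of $\ecal'$ with size in $(k/2,k]$. With $z=k/(k+m)$, their number is at most
\[
\sum_{j\le k}\binom mj\le z^{-k}(1+z)^m\le\big(e(1+m/k)\big)^k .
\]
Let $D_k$ be the smaller of $D_0$ and the integer part of the right side. The class then has overlap at most $D_k-1$.

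Color each vertex red with probability $1/k$ and blue otherwise. An edge $E$ of the class has exactly one red vertex with probability $(|E|/k)(1-1/k)^{|E|-1}\ge1/(2e)$. Take $\lceil2e\log(eD_k)\rceil$ independent colorings of this kind. The probability that all of them fail for $E$ is at most $1/(eD_k)$. By Lemma \ref{lem:lll}, the class has conflict-free covering number $O(\log(eD_k))$.

Summing over $i$ with $D_k\le D_0$ gives $O(\log k_0\cdot\log(eD_0))$. Using instead the other bound on $D_k$, and $1+m/2^i\le2^{I-i}(1+m/2^I)$, the sum is
\[
O\Big(\sum_{i=1}^I2^i\big(1+(I-i)+\log(1+m/2^I)\big)\Big)=O\big(k_0\log(2+m/k_0)\big).
\]
This proves the claim.
\end{document}
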